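\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainthmm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\sm{\setminus}
\def\mcF{\mathcal{F}}
\def\mcG{\mathcal{G}}
\def\mcH{\mathcal{H}}
\def\mcT{\mathcal{T}}
\def\mcU{\mathcal{U}}
\def\umcQ{\underline{\mathcal Q}}
\def\umcS{\underline{\mathcal S}}
\def\uX{\underline X}
\def\bdelta{{\boldsymbol\delta}}
\newcommand{\sing}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\CH}{CH}
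\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{Primary: 14C15, 14M25. Secondary: 05B35, 05E05.}
\keywords{Tautological classes of matroids, Schur classes, permutohedral variety, nef cone, extremal rays, cogirth.}

\title[Extremality of products and Schur classes]{Extremality of Products of Chern Classes and of Schur Classes of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stastny determined when a tautological Chern class of a matroid generates an extremal ray of a nef cone of the permutohedral variety. We extend this theorem in two directions. For a product of Chern classes of several matroids satisfying a separation condition with optimal constant, we show that the smallest face containing it is simplicial, and we list its rays. For a simple matroid with no $U_{2,q+2}$-minor and cogirth greater than $2q^k$, we show that connectedness is equivalent to the extremality of every Schur class of degree $k$. This bound is optimal up to a factor independent of $k$.
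\end{abstract}

\maketitle

\section{Introduction}

Every matroid on a finite set $E$ gives rise to Chow classes on the \textit{permutohedral variety} $\uX_E$. This variety is smooth, projective and toric, so each nef cone $\Nef^k(\uX_E)$ has finitely many extremal rays, and Huh \cite{Huh} asked what they are. A full list seems out of reach already for $k=1$, where the rays correspond to extremal submodular functions. Large families of rays are, however, provided by the \textit{tautological Chern classes} $c_k(\umcS_M^\vee)$ and $c_k(\umcQ_M)$ of \cite{BEST}. For a matroid $M$ without loops and coloops, the following is known:
\begin{itemize}
\item The class $c_1(\umcQ_M)$ is extremal exactly when $M$ is connected, by Nguyen \cite{Ngu}.
\item The top Chern class of $\umcQ_M$, which is the Bergman class, is always extremal, by Huh \cite{Huh}.
\item For $1\le k<\crk(M)$, the class $c_k(\umcQ_M)$ is extremal exactly when $M$ is connected, and dually for $c_k(\umcS_M^\vee)$. This is the main theorem of Stastny \cite{Sta}.
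\end{itemize}
Two larger families of candidates are proposed in \cite[Questions~5.1 and~5.2]{Sta}: products of Chern classes of different matroids, and the \textit{Schur classes} $s_\lambda(M)$, which specialize to Chern classes when $\lambda$ is a row or a column. Larson and Stapledon \cite{LS} have since proved that all Schur classes are nef. What remains is the following problem:
\begin{center}
\textit{To what extent does connectedness govern the extremality\\ of products of Chern classes and of Schur classes?}
\end{center}

We begin with products. Let $M_1,\dots,M_s$ be matroids on $E$ without loops and coloops. For each $i$, choose $k_i\ge1$ and a non-zero class $\xi_i$ of one of two types:
\begin{align*}
\xi_i&=c_{k_i}(\umcS_{M_i}^\vee), & (a_i,b_i)&\coloneqq(k_i,1) &&\text{(\textit{sub type})},\\
\xi_i&=c_{k_i}(\umcQ_{M_i}), & (a_i,b_i)&\coloneqq(1,k_i) &&\text{(\textit{quotient type})}.
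\end{align*}
We call $\xi_1,\dots,\xi_s$ \textit{separated} if, for $i<j$, every cocircuit of $M_i$ meets every circuit of $M_j$ in at least $b_i+a_j+3$ elements. For instance, this holds for sparse paving matroids with $\rk(M_j)-\rk(M_i)\ge b_i+a_j+3$.

\begin{mainthm}\label{thm:prod}
If $\xi_1,\dots,\xi_s$ are separated, then the smallest face of the nef cone containing $\xi_1\cdots\xi_s$ is simplicial, and the following are equivalent:
\begin{enumerate}
\item for every $i$, the matroid $M_i$ is connected or $\xi_i$ is a top Chern class,
\item $\xi_1\cdots\xi_s$ generates an extremal ray of $\Nef^{k_1+\dots+k_s}(\uX_E)$.
\end{enumerate}
\end{mainthm}

For $s=1$ the hypothesis is empty. Since loops and coloops can be discarded by \cite[Cor.~3.8]{Sta}, Theorem~\ref{thm:prod} contains Stastny's theorem, which our proof does not use. The constant $3$ cannot be lowered for any pair of degrees and types.

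Our second theorem concerns arbitrary Schur classes. Let $W^k(M)\subset\CH^k(\uX_E)$ be the space of Minkowski weights supported on the codimension $k$ skeleton of the normal fan of the base polytope of $M$.

\begin{mainthm}\label{thm:schur}
Let $q\ge2$ and $k\ge1$ be integers. Let $M$ be a simple matroid on $E$ with no $U_{2,q+2}$-minor, all of whose cocircuits have more than $2q^k$ elements. Then the following are equivalent:
\begin{enumerate}
\item $M$ is connected,
\item $s_\lambda(M)$ generates an extremal ray of $\Nef^k(\uX_E)$ for some partition $\lambda$ of $k$,
\item $s_\lambda(M)$ generates an extremal ray of $\Nef^k(\uX_E)$ for every partition $\lambda$ of $k$.
\end{enumerate}
If they hold, the Schur classes of degree $k$ form a basis of $W^k(M)$.
\end{mainthm}

No representability is assumed. The theorem applies to large complete graphs and projective geometries, and to every projective linear code over $\mathbb F_q$ of minimum distance greater than $2q^k$. For uniform matroids, the spaces $W^k(M)$ were studied by Fulton and Sturmfels \cite{FS}.

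Section~\ref{sec:sharp} shows that none of the three hypotheses can be dropped. For \textit{every} partition $\lambda$ other than a row or a column, there are connected matroids of arbitrarily large girth and cogirth for which $s_\lambda(M)$ is non-zero and not extremal. So the unconditional extension of Stastny's theorem is false for all new shapes. Moreover, for prime powers $q$ and $k\ge4$, the bound $2q^k$ is optimal up to a factor of $4q^2$.

\section{Preliminaries}

We follow \cite{Oxl} for matroids and \cite[Ch.~7]{EC2} for symmetric functions. Chow rings have rational coefficients, $E$ is non-empty, and one-element matroids count as connected. We abbreviate $X\cup\{x\}$ and $X\sm\{x\}$ to $X+x$ and $X-x$.

\subsection*{Minkowski weights and nef cones}
We record a flag $\emptyset=F_0\subsetneq\dots\subsetneq F_m=E$ by its \textit{blocks} $G_i=F_i\sm F_{i-1}$ and write $\mcF=G_1|\cdots|G_m$. The block $G_i$ has \textit{prefix} $F_{i-1}$ and \textit{degree} $|G_i|-1$. Blocks of positive degree are \textit{gaps}. The degree of $\mcF$ is the sum of the degrees of its blocks, which is the codimension of its cone in the permutohedral fan.

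By \cite{FS}, pairing with torus orbit closures identifies $\CH^k(\uX_E)$ with the space of \textit{Minkowski weights} of degree $k$. These are the functions $\Delta$ on flags of degree $k$ that satisfy the \textit{balancing condition}
\begin{align}\label{eq:bal}
\sum_{\substack{S\subset G\\ x\in S,\ y\notin S}}\Delta(\cdots|S|G\sm S|\cdots)=\sum_{\substack{S\subset G\\ y\in S,\ x\notin S}}\Delta(\cdots|S|G\sm S|\cdots)
\end{align}
for every flag $\cdots|G|\cdots$ of degree $k+1$ and all $x,y\in G$. For $|G|=2$, this says that the order of consecutive singleton blocks is irrelevant. We write $\sing X$ for the elements of $X$ listed as singleton blocks. If the blocks before and after a set $X$ are fixed, then $\Delta$ restricts to a Minkowski weight on the flags of $X$.

A class is nef exactly when its weight is non-negative, and products and pullbacks of nef classes are nef; see \cite{FS} and \cite[Sec.~2]{Sta}. For a nef class $\xi$, let $L(\xi)$ be the space of weights that vanish outside $\supp(\xi)$. This is the linear span of the smallest face containing $\xi$. In particular, $\xi$ generates an extremal ray if and only if $\dim L(\xi)=1$.

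\subsection*{Tautological classes}
For a block $G$ with prefix $Y$, put $M[G]\coloneqq(M/Y)|G$ and call it the \textit{minor} of the block. We use the following facts from \cite{BEST}, in particular Propositions 5.3, 5.11, 5.13 and 7.4.

\begin{proposition}\label{prop:BEST}
Let $M$ be a matroid on $E$.
\begin{enumerate}
\item On the orbit closure $\uX_{G_1}\times\dots\times\uX_{G_m}$ of a flag, $c(\umcS_M^\vee)$ restricts to the product of the classes $c(\umcS_{M[G_i]}^\vee)$. The same holds for $\umcQ$.
\item The total Chern classes of a direct sum are the products of the pullbacks of those of the summands.
\item We have $c(\umcS_M)c(\umcQ_M)=1$, and $c_j(\umcS_M^\vee)=0$ for $j>\rk(M)$. Reversing all flags exchanges $c_j(\umcS_M^\vee)$ and $c_j(\umcQ_{M^*})$.
\item The weight $c_k(\umcS_M^\vee)$ is the indicator function of the flags in which the minor of every gap is a circuit. For $c_k(\umcQ_M)$, replace ``a circuit'' by ``uniform of rank one''.
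\end{enumerate}
\end{proposition}

The following is the dual form of \cite[Thm.~5.7]{Huh}; see also \cite[Sec.~5]{AHK}.

\begin{proposition}\label{prop:Huh}
If $M$ has no coloops, then $\dim L\bigl(c_{\rk(M)}(\umcS_M^\vee)\bigr)=1$.
\end{proposition}

For a symmetric function $f$, let $f(M)$ be its image under the ring homomorphism $e_j\mapsto c_j(\umcS_M^\vee)$. Then $h_j(M)=c_j(\umcQ_M)$. By the Jacobi--Trudi identities, the Schur class $s_\lambda(M)$ vanishes unless $\lambda$ has at most $\rk(M)$ rows and $\crk(M)$ columns.

For a matroid $N$ on $G$, define the symmetric function $\chi_N$ of degree $|G|-1$ by $\langle f,\chi_N\rangle=\int_{\uX_G}f(N)$, using the Hall inner product. Proposition~\ref{prop:BEST} gives
\begin{align}\label{eq:weight}
f(M)(G_1|\cdots|G_m)=\langle f,\chi_{M[G_1]}\cdots\chi_{M[G_m]}\rangle,\qquad \chi_{U_{1,d+1}}=h_d,\quad \chi_{U_{d,d+1}}=e_d.
\end{align}
If $N$ is disconnected, then $\chi_N=0$, because $f(N)$ is pulled back from a variety of smaller dimension. By \cite[Cor.~1.10]{LS}, every $\chi_N$ is a non-negative combination of Schur functions. Hence every $s_\lambda(M)$ is nef.

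\subsection*{Moving blocks and independent sets}
The face of the base polytope selected by a flag is the base polytope of the direct sum of its minors. Therefore $W^k(M)$ consists of the weights of degree $k$ that vanish on every flag with a disconnected minor. It contains $f(M)$ for all $f$ of degree $k$. We call a singleton block a \textit{loop block} or a \textit{coloop block} according to its minor.

\begin{lemma}\label{lem:swap}
The value of $\Delta\in W^k(M)$ is unchanged by the following operations on a flag:
\begin{enumerate}
\item Exchanging consecutive blocks $A$ and $B$ for which $M[A\cup B]$ is the direct sum of its restrictions to $A$ and $B$. In particular, coloop blocks may be moved to the left and loop blocks to the right.
\item Replacing a block $G$ with prefix $Y$, followed only by singletons, by a set $G'$ of the same size, again followed by singletons, provided that $G\cup G'$ lies in one parallel class of $M/Y$.
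\end{enumerate}
\end{lemma}
\begin{proof}
(1) Only the splittings $A|B$ and $B|A$ of $A\cup B$ can have two connected minors. Apply \eqref{eq:bal} with $x\in A$ and $y\in B$.

(2) We may assume $G=K-x$ and $G'=K-y$. Only the splittings $K-z|z$ of $K$ have two connected minors. Apply \eqref{eq:bal} to $K$, $x$ and $y$.
\end{proof}

For a basis $B$, let $\Gamma_B(M)$ be the graph on $B$ in which two elements are adjacent if they lie on a common fundamental circuit. Two elements of $B$ lie in the same component of $\Gamma_B(M)$ exactly when they lie in the same component of $M$; see \cite[Sec.~4.3]{Oxl}.

We will use the sliding arguments familiar from graph puzzles \cite{Wil}. A \textit{slide} in a set of vertices replaces one vertex by a neighbour outside the set. For multisets, any neighbour is allowed. Two sets, or two multisets, with equally many elements in each component of a graph are related by slides. This follows by induction, removing leaves from a spanning forest.

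\begin{lemma}\label{lem:move}
Let $I$ and $I'$ be independent sets with $|I\cap C|=|I'\cap C|$ for every component $C$ of $M$. Then $I$ and $I'$ are joined by a sequence of independent sets in which each step has the form $J+x\to J+y$, with $x$ and $y$ on a common circuit of $M/J$.
\end{lemma}
\begin{proof}
Choose bases $B\supset I$ and $B'\supset I'$, and pass from $B$ to $B'$ by single exchanges. Whenever an element $x$ of the current independent set is exchanged for $y$, replace it by $y$. We arrive at a subset of $B'$, which is related to $I'$ by slides in $\Gamma_{B'}(M)$. In every step, $x$ and $y$ lie on a fundamental circuit $Z$ of a basis containing $J$, and $Z\sm J$ is a circuit of $M/J$.
\end{proof}

\section{Statement and proof of the result on products}

Let $\xi_1,\dots,\xi_s$ be separated, and put $\xi=\xi_1\cdots\xi_s$ and $k=\sum k_i$. The \textit{capacity} of a component of $M_i$ is its rank if $\xi_i$ has sub type, and its corank otherwise. A \textit{distribution} for $M_i$ assigns to each component $C$ an integer $\delta(C)$ between zero and its capacity, with total $k_i$. Let $\xi_{i,\delta}$ be the product over all $C$ of the pullbacks of $c_{\delta(C)}(\umcS^\vee_{M_i|C})$ or $c_{\delta(C)}(\umcQ_{M_i|C})$, according to the type. For a tuple $\bdelta=(\delta_1,\dots,\delta_s)$ of distributions, put $\xi_\bdelta=\prod_i\xi_{i,\delta_i}$. These classes are nef and sum to $\xi$. The precise form of our first theorem is as follows.

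\begin{mainthmm}
The classes $\xi_\bdelta$ are linearly independent and generate the smallest face of $\Nef^k(\uX_E)$ containing $\xi$. This face is a ray if and only if, for every $i$, the matroid $M_i$ is connected or $\xi_i$ is a top Chern class.
\end{mainthmm}

We first compute the weight $\xi$, and then the space $L(\xi)$.

\begin{lemma}\label{lem:supp}
The weight $\xi$ is the indicator function of the flags whose gaps split into $s$ consecutive groups such that the $i$-th group has total degree $k_i$, and its $M_i$-minors are circuits (sub type) or uniform of rank one (quotient type).

Each gap of the $i$-th group lies in one component of $M_i$, so adding up degrees assigns a tuple of distributions to such a flag. The weight $\xi_\bdelta$ is the indicator function of the flags with tuple $\bdelta$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:BEST}(1), the value $\xi(\mcF)$ is a sum of non-negative terms, one for each way of sharing the degrees $k_i$ among the gaps. Fix a non-zero term and a gap $G$ with prefix $Y$. Let $d_i$ be the degree that $G$ receives from $\xi_i$, so that $\sum d_i=|G|-1$, and put $N_i=M_i[G]$. If $d_i>0$, then $N_i$ has positive rank and corank, and its rank (sub type) or corank (quotient type) is at least $d_i$. In both cases,
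\begin{align}\label{eq:three}
\min\{\rk(N_i)+b_i,\ a_i+b_i,\ a_i+\crk(N_i)\}\ge d_i+1.
\end{align}

Suppose that $d_i,d_j>0$ with $i<j$. A cocircuit of $N_i$ has the form $D\cap G$ for a cocircuit $D$ of $M_i$ avoiding $Y$. A circuit of $N_j$ has the form $Z\sm Y$ for a circuit $Z\subset Y\cup G$ of $M_j$. Their intersection is $D\cap Z$, so the separation condition passes to minors. Consequently, a basis of a hyperplane of $N_i$, together with $b_i+a_j+2$ elements outside that hyperplane, is independent in $N_j$. Thus $\rk(N_j)-\rk(N_i)>b_i+a_j$.

Let $i_1<\dots<i_m$ be the indices with $d_i>0$. If $m\ge2$, then telescoping and \eqref{eq:three} give
\[
|G|=\rk(N_{i_m})+\crk(N_{i_m})\ge\sum_{l=1}^m(d_{i_l}+1)>|G|,
\]
which is absurd. Hence $G$ receives its whole degree from a single $\xi_i$, and $N_i$ has the shape prescribed by Proposition~\ref{prop:BEST}(4). In particular, $N_i$ has a cocircuit with at most $b_i+1$ elements. So some cocircuit of $M_i$ meets $Y\cup G$ in at most $b_i+1$ elements, and $Y\cup G$ is independent in $M_j$ for all $j>i$. The gaps belonging to $\xi_j$ therefore come after $G$. The groups are thus determined by the degrees, so there is at most one non-zero term, and it equals one.

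Expanding $\xi=\sum\xi_\bdelta$ splits each term into non-negative terms. On a gap contained in a component of $M_i$, the classes pulled back from the other components of $M_i$ contribute only in degree zero. This proves the last claim.
\end{proof}

\begin{proposition}\label{prop:dist}
Every tuple of distributions belongs to some flag in $\supp(\xi)$. The value of any $\Delta\in L(\xi)$ on such a flag depends only on its tuple of distributions.
\end{proposition}

\begin{proof}[Proof for $s=1$]
By duality, assume $\xi=c_k(\umcS_M^\vee)$. Given a flag in $\supp(\xi)$ with distribution $\delta$, move its coloop blocks to the front by Lemma~\ref{lem:swap}. They form an independent set $I$ with $|I\cap C|=\rk(C)-\delta(C)$ for all components $C$. Conversely, for any such $I$, the matroid $M/I$ has rank $k$ and no coloops. By Proposition~\ref{prop:Huh}, there are flags in $\supp(\xi)$ beginning with $\sing I$, and $\Delta$ takes a constant value $\varphi(I)$ on them.

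Consider a step $J+x\to J+y$ as in Lemma~\ref{lem:move}, and a circuit $Z$ of $M/J$ through $x$ and $y$. Choose a flag $\mcG$ in the support of the top Chern class of $\umcS^\vee_{M/(J\cup Z)}$; it is empty if $J\cup Z=E$. Then $\sing J|Z|\mcG$ has degree $k+1$, and only the splittings $z|Z-z$ of $Z$ have two connected minors. So \eqref{eq:bal} gives $\varphi(J+x)=\varphi(J+y)$. Hence $\varphi(I)$ depends only on $\delta$.
\end{proof}

\begin{proof}[Proof for $s\ge2$]
We use induction on $s$ and put $\xi'=\xi_2\cdots\xi_s$. Call $U\subset E$ \textit{large} if it meets every cocircuit of $M_1$ in at least $b_1+1$ elements. Then $U$ spans $M_1$, the matroid $M_1|U$ has no loops or coloops, and each of its components has corank at least $b_1$.

For a flag $\mcG$, let $U(\mcG)$ be the prefix of its first gap. If $\mcG\in\supp(\xi')$, then the $M_2$-minor of this gap has a circuit with at most $a_2+1$ elements. So some circuit of $M_2$ has at most $a_2+1$ elements outside $U(\mcG)$. By separation,
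\begin{align}\label{eq:large}
U(\mcG)\text{ is large, and stays large after removing any one element.}
\end{align}
For a flag $\mcH$ on $U(\mcG)$, let $\mcH*\mcG$ be obtained from $\mcG$ by substituting $\mcH$ for the initial singletons. By Lemma~\ref{lem:supp}, $\supp(\xi)$ consists of the flags $\mcH*\mcG$ with $\mcG\in\supp(\xi')$ and with $\mcH$ in the support of the Chern class of $M_1|U(\mcG)$ of the same type and degree as $\xi_1$. By the case $s=1$, the value $\Delta(\mcH*\mcG)$ depends only on $\mcG$ and on the distribution of $\mcH$ for $M_1|U(\mcG)$.

Fix a basis $B$ of $M_1$. A \textit{marking} is a subset (sub type) or a multiset (quotient type) of $k_1$ elements of $B$. If $U\supset B$ is large, counting marked elements in each component maps the markings onto the distributions for $M_1|U$. Taking $B\subset U(\mcG)$, and applying this to $U(\mcG)$ and to $E$, we see that the existence claim follows from the one for $\xi'$.

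For a marking $\mu$ and a flag $\mcG$ of degree $k-k_1$ with $B\subset U(\mcG)$, put $\Delta_\mu(\mcG)=\Delta(\mcH*\mcG)$ if $\mcG\in\supp(\xi')$, where $\mcH$ has the distribution given by $\mu$. Otherwise put $\Delta_\mu(\mcG)=0$.

\smallskip
\noindent\underline{Claim 1}: $\Delta_\mu$ is balanced at every flag $\mcT$ of degree $k-k_1+1$ with $B\subset U(\mcT)$.

Consider \eqref{eq:bal} for a block $G$ of $\mcT$. We may assume that some splitting of $G$ gives a flag $\mcG\in\supp(\xi')$. If $G\subset U(\mcG)$, then $|G|=2$ and the condition only exchanges two initial singletons, so it holds. Otherwise $U(\mcT)$ misses at most one element of $U(\mcG)$, so it is large by \eqref{eq:large}. Choose $\mcH$ on $U(\mcT)$ with the distribution given by $\mu$. Then the condition for $\Delta_\mu$ at $\mcT$ is, term by term, the condition for $\Delta$ at $\mcH*\mcT$.

\smallskip
\noindent\underline{Claim 2}: $\Delta_\mu$ depends only on the distribution for $M_1$ given by $\mu$.

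Let $\mu'$ arise from $\mu$ by a slide along the fundamental circuit of an element $e\notin B$. A fundamental cocircuit of $B$ meets $B+e$ in at most two elements. So, for $j\ge2$, every circuit of $M_j$ has at least $a_j+2$ elements outside $B+e$. Therefore $M_j/B$ and $M_j/(B+e)$ have no loops or coloops, and all their components have rank greater than $a_j$. Contracting an independent set also preserves the corank of each component. Hence, for either type, every distribution for $M_j$ is induced by one for $M_j/B$, and every distribution for $M_j/B$ is induced by one for $M_j/(B+e)$. The induction hypothesis applies to both contracted tuples.

By Claim 1, $\mcG\mapsto\Delta_\mu(\sing B|\mcG)$ is a Minkowski weight on $E\sm B$. By induction, its values depend only on the distributions for $M_2/B,\dots,M_s/B$, and the same holds for $\mu'$. By the existence claim for the matroids $M_j/(B+e)$, each such tuple of distributions is attained by a flag beginning with the singleton $e$. On these flags the two weights agree, because $\mu$ and $\mu'$ give the same distribution for $M_1|U$ whenever $U\supset B+e$. Thus $\Delta_\mu=\Delta_{\mu'}$, and sliding in $\Gamma_B(M_1)$ proves the claim.

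\smallskip
Every $U(\mcG)$ with $\mcG\in\supp(\xi')$ contains a basis of $M_1$. So Claim 2 shows that $\Delta(\mcH*\mcG)=\Delta_\delta(\mcG)$ depends only on $\mcG$ and on the distribution $\delta$ for $M_1$. Extend $\Delta_\delta$ by zero outside $\supp(\xi')$. As in Claim 1, its balancing conditions are either trivial or occur at flags $\mcT$ with $U(\mcT)$ large. In the latter case they follow from Claim 1 for a basis $B\subset U(\mcT)$. Hence $\Delta_\delta\in L(\xi')$, and the induction hypothesis finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
By Lemma~\ref{lem:supp} and Proposition~\ref{prop:dist}, the classes $\xi_\bdelta$ have disjoint non-empty supports and span $L(\xi)$. So the nef classes in $L(\xi)$ are exactly their non-negative combinations. Since $k_i$ and all capacities are positive, $M_i$ has a unique distribution exactly when it is connected or $k_i$ is the sum of the capacities.
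\end{proof}

\section{Extension to Schur classes}

Let $\mcU(q)$ be the class of matroids with no $U_{2,q+2}$-minor. For $M$ of positive rank, let $g(M)$ be its \textit{cogirth}, the least size of a cocircuit. The proof of Theorem~\ref{thm:schur} rests on the following flags.

\begin{definition}
Let $I$ be independent and $m=\rk(M/I)$. A \textit{$t$-frame} over $I$ is a list $P=(P_1,\dots,P_m)$ of sets that together span $M/I$, such that each $P_i$ has more than $t$ elements and lies in a parallel class of $M/I$.

Let $\nu$ be a partition of $k$ with $\rho$ parts. A \textit{standard flag of type $\nu$} is a flag $\sing I|G_1|\cdots|G_\rho|\sing R$ such that $G_i\subset P_i$ for a $(k-\rho+1)$-frame $(P_1,\dots,P_\rho)$ over $I$, and the degrees of the $G_i$ are the parts of $\nu$ in some order.
\end{definition}

By \eqref{eq:weight}, $f(M)$ takes the value $\langle f,h_\nu\rangle$ on such a flag. We proceed in three parts:
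\begin{enumerate}[label=(\Roman*)]
\item Use the cogirth to construct frames, and flags on which $f(M)$ equals $\langle f,e_\nu\rangle$.
\item Show that a weight in $W^k(M)$ is determined by its values on standard flags.
\item For connected $M$, show that these values depend only on the type.
\end{enumerate}
We will repeatedly use that
\begin{align}\label{eq:bound}
(k-\rho+1)q^{\rho+1}\le 2q^k\qquad\text{for }1\le\rho\le k-1.
\end{align}

\subsection*{Part I}
The counts in the first lemma are due to Kung \cite{Kun}. The second lemma is a variant of the residual code argument behind the Griesmer bound \cite{Gri}. Related results on minors forced by large cogirth are proved, in dual form, in \cite{DHKMU}.

\begin{lemma}\label{lem:Kung}
A matroid of rank $m$ in $\mcU(q)$ has fewer than $q^m$ parallel classes, and each cocircuit consists of at most $q^{m-1}$ of them. If $M\in\mcU(q)$ and $g(M)>tq^{m-1}$, then there is a $t$-frame over every independent set $I$ with $\rk(M/I)=m\ge1$.
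\end{lemma}
\begin{proof}
For $m\ge2$, contract a non-loop outside the cocircuit. This merges at most $q$ parallel classes into one, so the bound $q^{m-1}$ follows by induction. Summing along a maximal flag of flats gives the total bound.

If the parallel classes of $M/I$ with more than $t$ elements lay in a hyperplane, the complement of that hyperplane would be a cocircuit of $M$ with at most $tq^{m-1}$ elements. So these classes span $M/I$.
\end{proof}

\begin{lemma}\label{lem:Griesmer}
Let $M\in\mcU(q)$ have rank at least two, and let $\mathfrak H$ be a non-empty set of hyperplanes. Suppose that each flat of corank two lying in a member of $\mathfrak H$ lies in at most one hyperplane outside $\mathfrak H$. If $H\in\mathfrak H$ has maximal size, then $g(M|H)\ge g(M)/q$.
\end{lemma}
\begin{proof}
Let $K$ be a hyperplane of $M|H$. The sets $H'\sm K$, for hyperplanes $H'\supset K$, partition $E\sm K$ into at most $q+1$ parts. Choose $H_0\ne H$ among these hyperplanes so that all the others lie in $\mathfrak H$. The cocircuit $E\sm H_0$ is a union of at most $q$ parts, each of size at most $|H\sm K|$.
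\end{proof}

\begin{lemma}\label{lem:ears}
Let $M\in\mcU(q)$ be simple with $g(M)>q^{k-1}$. For every partition $\nu$ of $k$, there is a flag whose gaps have degrees $\nu_1,\nu_2,\dots$ and have circuits as their minors.
\end{lemma}
\begin{proof}
Put $r=\rk(M)$. For $m=0,\dots,\nu_1$, we construct a flat $F$ of corank $m$ and an independent set $Z$ of size $m+1$ such that $g(M|F)\ge g(M)/q^m$ and $F\cup Z'$ spans $M$ for every $m$-subset $Z'\subset Z$. For $m=0$, take $F=E$ and any singleton $Z$.

Suppose that $F$ and $Z$ are given for some $m<\nu_1$. Then $M|F$ is simple with $g(M|F)>1$, so it has rank at least two. Let $\mathfrak H$ be the set of hyperplanes $H$ of $M|F$ for which $H\cup Z$ spans $M$. Extending $Z$ to a basis by elements of $F$ shows that $\mathfrak H\ne\emptyset$. If $K$ is a hyperplane of some $H\in\mathfrak H$, then $K\cup Z$ has rank $r-1$. Any hyperplane of $M|F$ through $K$ that is not in $\mathfrak H$ therefore lies in $\cl(K\cup Z)$. Two of them would force $F\subset\cl(K\cup Z)$, which is false. So Lemma~\ref{lem:Griesmer} provides $H\in\mathfrak H$ with $g(M|H)\ge g(M)/q^{m+1}$.

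By submodularity, $\cl(Z)\cap F$ has rank at most one, and hence at most one element. As $|F\sm H|>1$, we can pick $z\in F\sm(H\cup\cl(Z))$. Then $Z+z$ is independent. Each of its $(m+1)$-subsets spans $M$ together with $H$, since $H\in\mathfrak H$ and $H+z$ spans $F$. This completes the step.

For $m=\nu_1$, the set $Z$ is a circuit of $M/F$, and $F$ has positive rank. Let the flag end with $Z$ followed by the remaining elements of $E\sm F$ as singletons. On $F$, continue with $M|F$ and $(\nu_2,\nu_3,\dots)$, using singletons once no parts are left.
\end{proof}

For a frame $P$ over $J$ and a non-loop $e$ of $M/J$, let $\sigma(e)$ be the set of indices $i$ such that $e$ is not spanned in $M/J$ by the sets $P_j$ with $j\ne i$. Representatives $p_i\in P_i$ form a basis of $M/J$. We have $\sigma(p_i)=\{i\}$, and for every other $e$ the set $\sigma(e)$ indexes its fundamental circuit.

\begin{lemma}\label{lem:star}
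Let $M\in\mcU(q)$ be simple with $g(M)>tq^m$, where $t,m\ge1$. Then there is a $t$-frame $(P_0,\dots,P_m)$ over some independent set $J$ such that each pair $\{0,i\}$ lies in $\sigma(e)$ for some $e$.
\end{lemma}
\begin{proof}
Let $H$ be a largest hyperplane and $D=E\sm H$. Since $|D|>q^m$, Lemma~\ref{lem:Kung} gives an independent set $X\subset D$ of size $m+1$. Extend it to a basis $X\cup J$ with $J\subset H$. By Lemma~\ref{lem:Griesmer}, $g(M|H)>tq^{m-1}$, so $M|H$ has a $t$-frame $(P_1,\dots,P_m)$ over $J$. The cocircuit $D$ of $M/J$ consists of at most $q^m$ parallel classes, so one of them, $P_0$, has more than $t$ elements. As $X$ spans $M/J$, each $i$ lies in $\sigma(e)$ for some $e\in X$. Also $0\in\sigma(e)$, because $e\notin H$.
\end{proof}

\subsection*{Part II}
For the rest of this section, $M\in\mcU(q)$ is simple and $g(M)>2q^k$. By Lemma~\ref{lem:Kung} and \eqref{eq:bound}, we have $\rk(M)\ge k+2$, and standard flags of all types exist.

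\begin{proposition}\label{prop:reduce}
Every non-zero $\Delta\in W^k(M)$ is non-zero on some standard flag.
\end{proposition}
\begin{proof}
Take a flag in $\supp(\Delta)$ with as many coloop blocks as possible, and move these to the front. They form an independent set $I$. Put $\rho=\rk(M/I)$. No flag in $\supp(\Delta)$ that begins with $\sing I$ has a further coloop block. In any such flag, the minors of the gaps are connected and have total rank $\rho$, so
\[
\sum_{G\text{ gap}}\bigl(\crk(M[G])-1\bigr)=k-\rho
\]
is a sum of non-negative terms. Hence $1\le\rho\le k$, and each $M[G]$ has corank at most $t\coloneqq k-\rho+1$. Choose a $t$-frame $(P_1,\dots,P_\rho)$ over $I$.

Suppose that some flag in $\supp(\Delta)$ begins with $\sing I|G_1|\cdots|G_{i-1}$, where $i\le\rho$ and each $G_j\subset P_j$ is a gap. Among the flags in the support with this beginning, choose one in which as many elements of $P_i$ as possible lie in gaps. Let $G$ be the first block that, together with its prefix $Y$, spans $P_i$. Its minor has positive rank, so $G$ is a gap. All elements of $P_i\sm G$ are loop blocks after $G$.

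We claim that $G\subset P_i$. Otherwise pick $y\in G\sm P_i$. A proper subset of a connected matroid with at least two elements has nullity less than the corank, so $|G\cap P_i|-1<t$. Thus there is $x\in P_i\sm G$, and by Lemma~\ref{lem:swap} we may place it directly after $G$. Consider \eqref{eq:bal} for the block $G+x$ and the elements $x,y$. One term is our flag, with the splitting $G|x$. The splitting $x|G$ creates a coloop block, so its weight is zero. In every other splitting that separates $x$ from $y$, the only possible singleton is $\{y\}$. More elements of $P_i$ then lie in gaps, so the weight is again zero. Hence our flag has weight zero, a contradiction.

Since $G\subset P_i$ and $Y$ does not span $P_i$, Lemma~\ref{lem:swap}(1) lets us move $G_i\coloneqq G$ directly after $\sing I|G_1|\cdots|G_{i-1}$. After $\rho$ steps the chosen blocks span $M$, so all remaining blocks are singletons. The resulting flag is standard.
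\end{proof}

\subsection*{Part III}
Connectedness enters only in the next proposition.

\begin{proposition}\label{prop:const}
If $M$ is connected, every $\Delta\in W^k(M)$ is constant on the standard flags of each type $\nu$.
\end{proposition}
\begin{proof}
Let $\nu$ have $\rho$ parts, put $t=k-\rho+1$, and let ``frame'' mean $t$-frame. For a frame $P=(P_1,\dots,P_m)$ over $J$ and a vector $\alpha\in\{0,\dots,t\}^m$ with sum $k$, put
\[
\Delta(J,P,\alpha)\coloneqq\Delta\bigl(\sing J|G_1|\cdots|G_m|\sing R\bigr),\qquad G_i\subset P_i,\quad|G_i|=\alpha_i+1,
\]
where $R$ is the set of remaining elements. By Lemma~\ref{lem:swap}(1), the blocks $G_i$ can be permuted freely. Moving one of them to the last place and applying Lemma~\ref{lem:swap}(2) gives:
\begin{enumerate}[label=(\alph*)]
\item $\Delta(J,P,\alpha)$ does not depend on the sets $G_i$. It is unchanged if one $P_i$ is replaced so that the result is again a frame.
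\end{enumerate}
Let $P^{(i)}$ and $\alpha^{(i)}$ be obtained by omitting the $i$-th entry. We also have:
\begin{enumerate}[label=(\alph*),start=2]
\item If $i\in\sigma(e)$ and $\alpha_i=0$, then $P^{(i)}$ is a frame over $J+e$, and $\Delta(J,P,\alpha)=\Delta(J+e,P^{(i)},\alpha^{(i)})$.
\end{enumerate}
Indeed, move the singleton $G_i$ to the last place and reorder the final singletons so that $e$ comes first. Then $e$ is a coloop block and can be moved to the front.

For an independent set $I$ with $\rk(M/I)=\rho$, let $A(I)$ be the set of values $\Delta(I,P,\alpha)$, where $\alpha$ runs over the orderings of $\nu$. By (a) and basis exchange, it does not depend on $P$. We have to show that all sets $A(I)$ are equal to one singleton.

\smallskip
\noindent\underline{Claim 1}: $A(I)$ does not depend on $I$.

By Lemma~\ref{lem:move}, it suffices to compare $J+x$ and $J+y$, where $x$ and $y$ lie in one component of $M/J$. This matroid has rank $\rho+1$. Since $tq^\rho\le2q^k$, there is a frame $P$ over $J$. Choose representatives $p_i\in P_i$. By (b), we have $A(J+e)=A(J+p_i)$ whenever $i\in\sigma(e)$. So $A(J+p_i)=A(J+p_j)$ if $p_i$ and $p_j$ lie on a common fundamental circuit, and hence if they lie in one component of $M/J$. Taking $i\in\sigma(x)$ and $j\in\sigma(y)$ proves the claim.

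\smallskip
\noindent\underline{Claim 2}: Some $A(I)$ is a singleton.

For $\rho=k$, there is only one ordering of $\nu$. For $\rho<k$, by \eqref{eq:bound} we can apply Lemma~\ref{lem:star} with $m=\rho+1$. This gives a frame $P=(P_0,\dots,P_{\rho+1})$ over some $J$.

If $i,j\in\sigma(e)$ and $\alpha_i=0$, then exchanging $\alpha_i$ and $\alpha_j$ does not change $\Delta(J,P,\alpha)$. This follows from (b) and (a), since up to order the frames $P^{(i)}$ and $P^{(j)}$ over $J+e$ differ in one set. Now let $\alpha_0=0$, and let $(\alpha_1,\dots,\alpha_{\rho+1})$ be an ordering of $(\nu,0)$. By passing through position $0$, any entry can be moved to the vacant position among $1,\dots,\rho+1$. Three such moves exchange any two non-zero entries, so all these vectors $\alpha$ give the same value. Applying (b) twice shows that $A(J+p_0+p_{\rho+1})$ is a singleton, where $p_i\in P_i$.
\end{proof}

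\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Suppose that $M$ is connected, and let $\Delta\in W^k(M)$. Let $\gamma_\nu$ be its value on standard flags of type $\nu$, and put $f=\sum_\nu\gamma_\nu m_\nu$. The monomial symmetric functions $m_\nu$ are dual to the $h_\nu$. So $f$ is the unique symmetric function of degree $k$ for which $f(M)$ agrees with $\Delta$ on all standard flags. Proposition~\ref{prop:reduce} gives $\Delta=f(M)$. Thus the Schur classes form a basis of $W^k(M)$.

Now let $\Delta=f(M)$ lie in $L(s_\lambda(M))\subset W^k(M)$. Write $\le$ for the dominance order and $\lambda'$ for the conjugate partition. If $\nu\not\le\lambda$, then $\langle s_\lambda,h_\nu\rangle=0$. Evaluating on a standard flag of type $\nu$ gives $\langle f,h_\nu\rangle=0$. By the unitriangularity of the Kostka matrix, $f$ is a combination of the $s_\mu$ with $\mu\le\lambda$.

Likewise, the flags of Lemma~\ref{lem:ears} give $\langle f,e_\nu\rangle=0$ for $\nu\not\le\lambda'$. So $f$ is also a combination of the $s_\mu$ with $\mu'\le\lambda'$, that is, with $\mu\ge\lambda$. Hence $f$ is a multiple of $s_\lambda$. This shows that (1) implies (3), and clearly (3) implies (2).

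Finally, let $M=M'\oplus M''$ with both summands non-empty. By Proposition~\ref{prop:BEST}(2) and the Littlewood--Richardson rule, $s_\lambda(M)$ is a sum of nef classes, two of which are the pullbacks of $s_\lambda(M')$ and $s_\lambda(M'')$. Both are non-zero, since $M'$ and $M''$ have standard flags of type $\lambda$. Their supports are disjoint, because all gaps lie in $M'$ for the first and in $M''$ for the second. So (2) fails.
\end{proof}

\begin{remark}
On standard flags of types $\lambda$ and $(1^k)$, the weight $s_\lambda(M)$ equals $1$ and the number of standard tableaux of shape $\lambda$, respectively. Unless $\lambda$ is a row or a column, its ray is therefore not generated by a Chern class of any matroid, nor by a product from Theorem~\ref{thm:prod}.
\end{remark}

\section{Sharpness of the hypotheses}\label{sec:sharp}

\begin{example}
The constant $3$ in Theorem~\ref{thm:prod} cannot be replaced by $2$. Given any $k_1,k_2$ and any types, put $m=k_1+k_2+2$, $M_1=U_{a_1,m}$ and $M_2=U_{m-b_2,m}$. Both matroids are connected, and cocircuits of $M_1$ meet circuits of $M_2$ in at least $b_1+a_2+2$ elements. By Proposition~\ref{prop:BEST}, $\xi_1\xi_2$ is positive on all $\binom m{k_1+1}>m$ flags $G|G'$ with $|G|=k_1+1$. Balancing imposes only $m-1$ linear conditions on weights of rays. Hence $\dim L(\xi_1\xi_2)\ge2$.
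\end{example}

For Schur classes we need two known formulas, both recalled in \cite[Sec.~3]{Ham}. The first is due to Speyer \cite[Thm.~5.1]{Spe}: if $N$ has rank $a\ge1$ and corank $b\ge1$, then $\langle s_{(b,1^{a-1})},\chi_N\rangle$ is the beta invariant $\beta(N)$. This number is positive if $N$ is connected. The second is Klyachko's formula \cite{Kly}, which states that
\[
\langle s_\lambda,\chi_{U_{a,k+1}}\rangle=\sum_{i=0}^a(-1)^i\binom{k+1}{i}s_\lambda(1^{a-i}).
\]
By \cite[Prop.~7.19.12]{EC2}, the right side is the number $d_a(\lambda)$ of standard tableaux of shape $\lambda$ with $a-1$ descents.

\begin{proposition}\label{prop:hook}
Let $\lambda=(b,1^{a-1})$ with $a,b\ge2$. Let $M$ have rank $r\ge a$ and a circuit-hyperplane $H$ whose complement $D$ has more than $b$ elements. Suppose that, for every $Y\subset H$ of size $r-a$, no $b$ elements of $D$ are pairwise parallel in $M/Y$. Then $s_\lambda(M)$ is non-zero and not extremal.
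\end{proposition}
\begin{proof}
Let $M'$ be the relaxation of $M$ in which $H$ is a basis. The rank functions of $M$ and $M'$ differ only at $H$.

Call a flag \textit{special} if it has a single gap $G$, with $|G\cap H|=a$, $|G\cap D|=b$ and prefix $H\sm G$. Then $M[G]$ has rank $a$ and the circuit-hyperplane $G\cap H$. If it were disconnected, $G\cap D$ would be a parallel class, contrary to the hypothesis. So $M[G]$ and its relaxation $M'[G]$ are connected. By Speyer's formula, $s_\lambda(M)$ and $s_\lambda(M')$ are both positive on special flags.

Let $\mcF\in\supp(s_\lambda(M'))$. Suppose that some block $G$ with prefix $Y$ satisfies $Y\subset H\subset Y\cup G$. All other blocks have $M'$-minors of rank or corank zero, so they are singletons and $|G|=a+b$. Since $s_\lambda(M'[G])\neq0$, this minor has rank $a$ and corank $b$, so $\mcF$ is special. If there is no such block, then $M$ and $M'$ have the same minors along $\mcF$. Hence $s_\lambda(M')$ is a non-zero element of $L(s_\lambda(M))$.

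Finally, take a flag that begins with $r-a$ singletons from $H$, continues with the rest of $H$ as one gap and $b+1$ elements of $D$ as another, and ends with singletons. There $s_\lambda(M)$ equals $\langle s_\lambda,e_{a-1}h_b\rangle=1$, while $s_\lambda(M')$ vanishes. So the two classes are not proportional.
\end{proof}

The first consequence is that the excluded minor in Theorem~\ref{thm:schur} is needed for every shape not covered by \cite{Sta}.

\begin{corollary}\label{cor:all}
Let $\lambda$ be a partition of $k$ that is neither a row nor a column. For every $r>k$, there is a connected matroid $M$ of girth and cogirth at least $r$ such that $s_\lambda(M)$ is non-zero and not extremal.
\end{corollary}
\begin{proof}
If $\lambda$ is a hook, remove one basis from $U_{r,2r}$ and apply Proposition~\ref{prop:hook}. Otherwise take $M=U_{r,2r}$. A flag of degree $k$ with connected minors has a single gap. Its prefix has size $r-a$ and its minor is $U_{a,k+1}$, for some $1\le a\le k$. Comparing weights gives
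\begin{align}\label{eq:unif}
s_\lambda(U_{r,2r})=\sum_{a=1}^kd_a(\lambda)\,c_k(\umcQ_{U_{r-a+1,2r}}),
\end{align}
and the Chern classes on the right have disjoint non-empty supports. Filling $\lambda$ by rows and by columns gives tableaux with $\lambda_1'-1$ and $k-\lambda_1$ descents. These numbers differ as $\lambda$ is not a hook, so at least two coefficients are positive.
\end{proof}

The second consequence is that the cogirth has to grow like $q^k$.

\begin{corollary}\label{cor:lower}
For every prime power $q$ and every $k\ge4$, there is a simple connected $\mathbb F_q$-representable matroid $M$ with $g(M)\ge(q-1)q^{k-3}$ such that $s_{(2,1^{k-2})}(M)$ is non-zero and not extremal.
\end{corollary}
\begin{proof}
In the projective geometry of rank $k-1$ over $\mathbb F_q$, take the set $D$ of all $q^{k-2}$ points outside a hyperplane, together with a circuit $H$ spanning that hyperplane. The resulting matroid is connected, since $H$ is a circuit-hyperplane and $D$ has rank greater than one. Any hyperplane contains at most $q^{k-3}$ points of $D$, which gives the bound on the cogirth. Apply Proposition~\ref{prop:hook} with $a=r=k-1$ and $b=2$.
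\end{proof}

\begin{example}
Simplicity is needed as well. Replace each element of $U_{2,3}$ by $m\ge4$ parallel copies. The resulting matroid $M$ is binary and connected, with cogirth $2m$. A flag in $\supp(s_{(2,2)}(M))$ has either one gap, with a connected minor of rank two and corank three, or two gaps with minors $U_{1,3}$. The latter flags exist and have weight one. On both kinds, $s_{(3,1)}(M)$ is positive. It is also positive on flags whose two gaps have minors $U_{1,4}$ and $U_{1,2}$, where $s_{(2,2)}(M)$ vanishes. So $s_{(3,1)}(M)$ is not extremal.
\end{example}

\section{Future directions}

For a fixed prime power $q$, Theorem~\ref{thm:schur} and Corollary~\ref{cor:lower} determine the order of growth in $k$ of the required cogirth. They leave a gap in its dependence on $q$.

\begin{question}
Is there an absolute constant $c$ such that Theorem~\ref{thm:schur} holds with $cq^{k-2}$ in place of $2q^k$, for all $k\ge2$?
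\end{question}

We have not classified the extremal Schur classes of all matroids, nor the extremal products without the separation condition. A general criterion for Schur classes must be much more sensitive than connectedness. Indeed, let $\lambda$ be a hook other than a row or a column, and let $r>|\lambda|$. Then \eqref{eq:unif} has a single non-zero term, so $s_\lambda(U_{r,2r})$ is extremal. By Proposition~\ref{prop:hook}, removing any one of the $\binom{2r}r$ bases destroys this property. A more accessible goal may be a common generalization of our two theorems.

\begin{question}
Let $M_1,\dots,M_s$ be simple connected matroids in $\mcU(q)$ of large cogirth. Which conditions on their relative position make $s_{\lambda^1}(M_1)\cdots s_{\lambda^s}(M_s)$ extremal for all partitions $\lambda^1,\dots,\lambda^s$ of bounded size?
\end{question}

\end{document}
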